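\documentclass{article}

\usepackage[numbers]{natbib}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{mythe}{Theorem}[section]
\newtheorem{mydef}[mythe]{Definition}
\newtheorem{mynot}[mythe]{Notation}
\newtheorem{mypro}[mythe]{Proposition}

\newcommand{\ZFCo}{\mathrm{ZFC}^{0}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\GCc}{\mathrm{GC}^{\mathrm{c}}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}

\title{Without Foundation, global choice proves new theorems about sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a global choice function is not conservative over ZFC $-$ Foundation, even if it chooses only from pairs and the base theory includes Collection and Reflection. If the function is kept out of the Replacement schema, conservativity still fails, but Collection restores it. Our countermodels are directed unions of hierarchies built over ill-founded digraphs.
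\end{abstract}

\section{Introduction}

Adding a global choice function to ZFC yields no new theorems in the language $\{\in\}.$ Felgner published a forcing proof of this (\cite{felgner71}, \cite{felgner76}), and Gaifman gave a proof by reflection (\cite{gaifman}). Glazer showed in \cite{glazer} that conservativity fails when Replacement is dropped. We consider what happens when Replacement is kept and Foundation is dropped.

Both classical proofs use the cumulative hierarchy. In 2009, Hazen pointed out on FOM (\cite{hazen}) that Felgner's theorem assumes Foundation and that matters seemed less settled without it. In 2010, Forster asked (\cite{forster}) whether conservativity results of this kind need Foundation, taking a different global principle as his test case. For a well-ordering of the universe in type $\mathrm{Ord}$ the answer is easy, since it implies Collection, which does not follow from Replacement without Foundation (\cite{dghj}, \S1). But in this setting a choice function is weaker than such a well-ordering (see \cite{hrr}, and \cite{saveliev} and \cite{chenju} for exact descriptions of the gap), and it cannot be applied to a proper class of witnesses. As far as we know, the question for choice functions has remained open. We settle it.

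Let $\ZFCo$ consist of Extensionality, Pairing, Union, Power Set, Infinity, Choice, and the Comprehension and Replacement schemas. To add $\GC$ is to add a function symbol $j,$ allowed in both schemas, with $j(x)\in x$ for all nonempty $x.$ The weaker $\GC_2$ requires $j(x)\in x$ only when $x$ has two elements. We will use three further schemas, in which $\chi$ may have parameters:
\begin{itemize}
\item Collection: if $\forall u\in x\,\exists y\,\chi,$ then $\exists z\,\forall u\in x\,\exists y\in z\,\chi.$
\item Reflection: every set belongs to a transitive set for which $\chi$ is absolute.
\item $\DC_\kappa$: if $\forall x\,\exists y\,\chi(x,y),$ then there is a function $f$ on $\kappa$ such that $\chi(f\restriction\xi,f(\xi))$ for all $\xi<\kappa.$
\end{itemize}
All unprovability claims assume that ZF is consistent.

\begin{mythe}\label{main}
Some $\{\in\}$-sentence $\varphi$ is a theorem of $\ZFCo+\GC_2$ but not of $\ZFCo+\mathrm{Collection}+\mathrm{Reflection}.$ Moreover, for every model $W$ of $\mathrm{ZFC}$ and every infinite cardinal $\kappa$ of $W,$ there is a model of
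$$\ZFCo+\mathrm{Collection}+\mathrm{Reflection}+\DC_\kappa+\neg\varphi$$
whose well-founded part is isomorphic to $W.$
\end{mythe}

A model of $\ZFCo$ with its definable classes satisfies G\"odel--Bernays class theory without Foundation. So in that theory too, a class choice function is not conservative over choice for sets. The sentence $\varphi$ comes from the following consequence of global choice:

\begin{mythe}\label{order}
The theory $\ZFCo+\GC_2$ proves: if $\kappa$ is a cardinal and $A$ is a linearly ordered class in which the predecessors of each element form a set of size at most $\kappa,$ then $A$ is a set.
\end{mythe}

In \cite{glazer}, the symbol $j$ occurs only in Comprehension. We write $\GCc$ and $\GCc_2$ for the principles in which $j$ is allowed in Comprehension but not in Replacement. For these, the answer depends on Collection:

\begin{mythe}\label{comp}
Some $\{\in\}$-sentence is a theorem of $\ZFCo+\GCc_2$ but not of $\ZFCo.$ Consequently, Zermelo set theory with a global choice function proves an $\{\in\}$-sentence which is unprovable even in $\ZFCo.$
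\end{mythe}

\begin{mythe}\label{coll}
The theory $\ZFCo+\mathrm{Collection}+\GCc$ is conservative over $\ZFCo+\mathrm{Collection}.$
\end{mythe}

The second sentence of \cref{comp} strengthens Theorem 1.1 of \cite{glazer}, where the sentence is shown to be unprovable in Zermelo set theory with Choice.

Our models follow Glazer's method. One codes a structure forbidden by Choice into ill-founded sets, builds a hierarchy over each small piece of it, and takes the directed union, so that the whole structure is present only as a definable class. The new problems are to do this without losing Replacement, and then to find something that $j$ can still refute. We outline the solution in \S2. We build the model for \cref{main} in \S3 and complete the proofs of Theorems \ref{main} and \ref{order} in \S4. \cref{comp} is proven in \S5 and \cref{coll} in \S6.

\section{Sketch of the counterexample}

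\begin{mydef}
A \emph{dense ordinal} is a nonempty transitive set on which $\in$ is a dense strict linear order without endpoints. Let $\varphi$ be the sentence: if the dense ordinals are pairwise comparable under inclusion and some cardinal bounds their sizes, then they form a set.
\end{mydef}

Regard each rational number as the set of smaller rationals.\footnote{Chen and Ju (\cite{chenju}, \S3) also read a dense order of atoms as membership and recognize the resulting sets by transitivity and density. They do so in Mostowski's ordered model, where Choice fails.} For each $q,$ build a full cumulative hierarchy over the rationals below $q,$ and let $\mathcal{M}$ be the union of these hierarchies. This is a small-kernel model of the kind studied in \cite{yao}. Bounded sets of rationals are sets of $\mathcal{M},$ while $\mathbb{Q}$ is a proper class, so $\varphi$ fails. Collection holds because an order automorphism can pull any witness below a fixed bound without moving the parameters.

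A choice function cannot directly pick a rational above a given one, since the candidates form a proper class. What it can do is make every bounded initial segment rigid. Suppose Replacement held for formulas with $j.$ The initial segments, expanded by $j,$ have only a set of isomorphism types, so there would be many isomorphisms between them. We will extract two kinds:
\begin{enumerate}
\item There are cofinally many \emph{stable} segments $D.$ Above such a $D,$ any longer segment can be compressed as close to $D$ as we like, with $D$ fixed.
\item Every sufficiently long segment is isomorphic to a longer one.
\end{enumerate}
Rigidity forces an isomorphism of the second kind to fix the stable segments below its range pointwise. It follows that, past some point, there is no increasing $\omega$-sequence of stable segments. A comparison of order types shows that this is incompatible with their being cofinal.

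\section{Construction of $\mathcal{M}$}

We work in ZFC. For a digraph $(N,E),$ write $\ext(x)=\{y:yEx\},$ and call the elements of $\ext(x)$ the \emph{members} of $x.$ The digraph is \emph{extensional} if $\ext$ is injective. An \emph{end embedding} of digraphs is an injection $e$ such that $\ext(e(x))=e[\ext(x)]$ for all $x.$

The following is the construction of \cite{glazer}, \S3, which adapts one in \cite{esv}. We continue it through all the ordinals.

\begin{mydef}
Let $G$ be an extensional digraph. Put $\VV_0(G)=G.$ Form $\VV_{\alpha+1}(G)$ by adding a new vertex with extension $X$ for each $X\subseteq\VV_\alpha(G)$ which is not yet an extension, and take unions at limits. The \emph{completion} of $G$ is $\VV(G)=\bigcup_\alpha\VV_\alpha(G).$ The \emph{level} of a vertex is the stage at which it appears, and the vertices of level $0$ are \emph{nodes}.
\end{mydef}

Members of a node are nodes, and members of any other vertex have smaller level than that vertex. Every set of vertices is the extension of exactly one vertex. By Rieger's theorem (\cite{rieger}; see \cite{dghj}, \S1), any class digraph with this property, in which all extensions are sets, satisfies $\ZFCo$ and has well-founded part isomorphic to $V.$

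\begin{mypro}\label{extend}
Every end embedding $e:G\rightarrow H$ of extensional digraphs extends uniquely to an end embedding $\VV(G)\rightarrow\VV(H).$ Its range contains every vertex all of whose members are in the range.
\end{mypro}

\begin{proof}
By recursion on levels, we must let $e(x)$ be the vertex with extension $e[\ext(x)].$ Suppose $x\neq x'$ and $e(x)=e(x'),$ with the larger of the two levels as small as possible. They are not both nodes, so all members of $x$ and $x'$ have smaller level than this. By minimality, $e[\ext(x)]=e[\ext(x')]$ gives $\ext(x)=\ext(x'),$ a contradiction.

If all members of $y$ are in the range, then $y$ is the image of the vertex with extension $e^{-1}[\ext(y)].$
\end{proof}

By uniqueness, these extensions respect composition. When $e$ is an inclusion, we identify $\VV(G)$ with its image.

\begin{mypro}\label{basic}
Let $W\models\mathrm{ZFC}.$ Any direct limit of completions formed in $W,$ along end embeddings from $W,$ satisfies Extensionality, Pairing, Union, Power Set, Infinity and Choice. Its well-founded part is isomorphic to $W.$ The directed system itself need not be in $W.$
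\end{mypro}

\begin{proof}
Finitely many elements of the limit lie in a single completion. That completion satisfies $\ZFCo,$ is transitive in the limit, and by \cref{extend} contains every subset in the limit of each of its elements. So it computes pairs, unions, power sets, $\omega,$ choice functions and well-foundedness as the limit does.
\end{proof}

\begin{mypro}\label{dense}
Let $G$ be an extensional digraph, and let $D$ be a set of nodes, closed under members, on which membership is a dense linear order without endpoints. Suppose every other node is either a member of itself or an ordinal of $\VV(G).$ Then the dense ordinals of $\VV(G)$ are exactly the nonempty initial segments of $D$ with no largest element.
\end{mypro}

\begin{proof}
These segments are clearly dense ordinals. Conversely, let $x$ be a dense ordinal. It suffices to show $x\subseteq D.$ No element of $x$ is a member of itself. No element of $x$ is an ordinal, or else $\emptyset$ would be the least element of $x.$ So $x\setminus D$ contains no nodes.

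Suppose $y\in x\setminus D.$ Among the $z\in x$ with $y\in z,$ take one of least level. Then $z\notin D,$ so $z$ is not a node. By density there is $w\in x$ with $y\in w\in z,$ and $w$ has smaller level than $z,$ a contradiction.
\end{proof}

Being a dense ordinal is a $\Delta_0$ property, so it is absolute between a completion and a limit as in \cref{basic}.

\begin{mynot}
Fix an infinite cardinal $\kappa$ and an ordered field $\KK$ of cofinality greater than $\kappa.$ For example, take $\mathbb{Q}(s_\xi:\xi<\kappa^+),$ with each $s_\xi$ above the field generated by the earlier ones. Regard $(\KK,<)$ as an extensional digraph, and put
$$\KK_a=\{s\in\KK:s<a\},\qquad \mathcal{M}=\bigcup_{a\in\KK}\VV(\KK_a)\subseteq\VV(\KK).$$
\end{mynot}

By \cref{extend}, an order automorphism $\pi$ of $\KK$ extends to an automorphism of $\VV(\KK)$ which maps each $\VV(\KK_a)$ onto $\VV(\KK_{\pi(a)}).$ So it acts on $\mathcal{M}.$ If $\pi$ fixes $\KK_a$ pointwise, it fixes $\VV(\KK_a)$ pointwise.

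\begin{mypro}\label{model}\phantom{x}
\begin{enumerate}
\item $\mathcal{M}\models\ZFCo+\mathrm{Collection}+\mathrm{Reflection}+\DC_\kappa,$
\item $\mathcal{M}\models\neg\varphi.$
\end{enumerate}
\end{mypro}

\begin{proof}
(1) Given \cref{basic}, only the schemas remain.

Comprehension: The class $\mathcal{M}$ is definable in $V,$ and every set of members of a vertex of $\VV(\KK_a)$ is an extension in $\VV(\KK_a).$

Collection and Replacement: Suppose $\mathcal{M}\models\forall u\in x\,\exists y\,\chi(u,y),$ with $x$ and the parameters in $\VV(\KK_a).$ Fix $u\in x$ and a witness $y\in\VV(\KK_b),$ where $b>a.$ Let
$$\pi(s)=s\ \text{ for } s\le a,\qquad \pi(s)=a+\frac{s-a}{b-a}\ \text{ for } s\ge a.$$
Then $\pi$ fixes $u$ and the parameters, so $\pi(y)$ is a witness for $u$ in $\VV(\KK_{a+1}).$ By Collection in $V,$ some set of vertices of $\VV(\KK_{a+1})$ contains witnesses for all $u\in x.$ This set is the extension of an element of $\mathcal{M}.$

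$\DC_\kappa$: A sequence of at most $\kappa$ elements of $\mathcal{M}$ lies within one $\VV(\KK_a),$ so it is represented in $\mathcal{M}.$ Hence $\DC_\kappa$ for $\mathcal{M}$ follows from $\DC_\kappa$ for $V,$ which is provable in ZFC. The same argument gives $\DC_\omega.$

Reflection: We argue in $\mathcal{M},$ as in \cite{ghj}. By Collection and $\DC_\omega,$ choose transitive sets $t_0\subseteq t_1\subseteq\cdots,$ with the given set in $t_0,$ such that $t_{n+1}$ contains witnesses for the true existential subformulas of $\chi$ with parameters in $t_n.$ Then $\chi$ is absolute for $\bigcup_n t_n.$

(2) By \cref{dense}, the dense ordinals of $\mathcal{M}$ are the nonempty bounded initial segments of $\KK$ with no largest element. They are pairwise comparable and have size at most $|\KK|.$ If they formed a set of $\mathcal{M},$ its union $\KK$ would be an unbounded dense ordinal of $\mathcal{M}.$
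\end{proof}

\section{Linear orders under Global Choice}

In this section we work in $\ZFCo+\GCc_2,$ so that the result will also be available in \S5. Classes are definable from $\in,$ $j$ and parameters. We will prove:

\begin{mypro}\label{inject}
Let $\kappa$ be an infinite cardinal, and let $(A,<)$ be a linearly ordered class in which the predecessors of each element form a set of size at most $\kappa.$ Then there is a class injection from $A$ into $\kappa^+.$
\end{mypro}

This is a schema. From the definition of $(A,<),$ the proof produces finitely many definitions, one of which gives an injection for suitable parameters.

If $A$ is a set, it has a cofinal well-ordered subset, necessarily of type at most $\kappa^+,$ and so $|A|\le\kappa^+.$ Assume from now on that $A$ is a proper class.

A \emph{cut} is an initial segment of $A$ which is a set. Cuts have size at most $\kappa$ and are linearly ordered by inclusion, with no largest cut. A class of cuts is \emph{bounded} if its elements all lie within a single cut, and \emph{cofinal} otherwise. By Comprehension, a bounded class of cuts is a set, and the intersection of a nonempty class of cuts is a cut.

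\begin{mydef}
For a cut $F,$ let $J_F$ be the set of pairs $(Y,Z)$ of distinct subsets of $F$ such that $j(\{Y,Z\})=Y.$ An \emph{isomorphism} $\pi:F\rightarrow F'$ of cuts is an order isomorphism which carries $J_F$ onto $J_{F'}.$ For cuts $F,F'\supseteq D,$ write $F\cong_D F'$ if some isomorphism $F\rightarrow F'$ fixes $D$ pointwise.
\end{mydef}

Isomorphisms are closed under composition, inverses, and restriction to smaller cuts.

\begin{mynot}
Let $D\subseteq F$ be cuts. Each injection $i:F\rightarrow\kappa$ determines a \emph{code}, consisting of $i\restriction D$ and the copy of $(F,<,J_F)$ on $i[F].$ Let $\theta_D(F)$ be the set of all these codes.
\end{mynot}

Thus $\theta_D(F)=\theta_D(F')$ if and only if $F\cong_D F'.$ For fixed $D,$ all codes lie in a single set, so the values of $\theta_D$ form a set.

\begin{mypro}\label{rigid}
Let $\pi:F\rightarrow F'$ be an isomorphism of cuts.
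\begin{enumerate}
\item If $F'=F,$ then $\pi$ is the identity.
\item If $F'\subseteq F,$ then $\pi(x)\le x$ for all $x\in F.$
\end{enumerate}
\end{mypro}

\begin{proof}
(1) If $\pi(x)\neq x,$ then the points $\pi^n(x),$ $n\in\mathbb{Z},$ are distinct. Let $Y$ and $Z$ be the sets of those with $n$ even and $n$ odd. Then $\pi$ exchanges $Y$ and $Z,$ but exactly one of $(Y,Z)$ and $(Z,Y)$ is in $J_F.$

(2) If $\pi(x)>x,$ then $\langle\pi^n(x):n<\omega\rangle$ is defined and increasing. Let $X=\{y\in F:\exists n\ y\le\pi^n(x)\}.$ Then $\pi\restriction X$ is an isomorphism from the cut $X$ onto itself which moves $x,$ contrary to (1).
\end{proof}

\begin{mydef}
A cut $D$ is \emph{stable} if for all cuts $C,F\supsetneq D$ there is $F'\cong_D F$ with $F'\subseteq C.$
\end{mydef}

\begin{mypro}\label{fix}
Let $D\subsetneq X\subseteq F$ be cuts, with $D$ stable. Then every isomorphism $\rho:F\rightarrow X$ fixes $D$ pointwise.
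\end{mypro}

\begin{proof}
By stability there is an isomorphism $\sigma:F\rightarrow F'$ which fixes $D$ pointwise, with $F'\subseteq X.$ \cref{rigid}(2) applies both to $\rho$ and to $\sigma\rho^{-1}:X\rightarrow F'.$ So for $y\in D,$
$$y=\sigma(y)=\sigma\rho^{-1}(\rho(y))\le\rho(y)\le y.\qedhere$$
\end{proof}

\begin{mypro}\label{cofinal}
There is a class function from a set into the cuts whose range is cofinal.
\end{mypro}

\begin{proof}
Suppose instead that
\begin{equation}\tag{$*$}
\text{every class function from a set into the cuts has bounded range.}
\end{equation}
We will use only finitely many instances of $(*).$

\emph{Step 1: If $g$ is a class function from a class of cuts into a set, then there is a cut $C$ such that every value which $g$ takes at a cut $X\supsetneq C$ is taken cofinally often.} The values with bounded preimage form a set. Send each of them to the union of its preimage, and let $C$ be a bound given by $(*).$

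\emph{Step 2: The stable cuts are cofinal.} For cuts $D\subseteq F,$ let
$$m_D(F)=\bigcap\{F':F'\cong_D F\}.$$
This cut includes $D$ and depends only on $\theta_D(F).$ So by $(*),$
$$D^+=\bigcup\{m_D(F):F\supseteq D\}$$
is a cut. If $D^+=D,$ then $D$ is stable. Indeed, given $C,F\supsetneq D,$ pick $a\in C\setminus D.$ Since $m_D(F)=D,$ some $F'\cong_D F$ omits $a,$ and then $F'\subseteq C.$

Starting from any cut $D_0,$ define $D_\xi$ for $\xi\le\kappa^+$ by $D_{\xi+1}=D_\xi^+,$ with unions at limits. At a limit stage the earlier terms are bounded by $(*),$ so the sequence of them is a set by Comprehension and the recursion continues. Since $|D_{\kappa^+}|\le\kappa,$ we have $D_\xi^+=D_\xi$ for some $\xi.$ This $D_\xi$ is a stable cut including $D_0.$

\medskip

Apply Step 1 to $\theta_\emptyset.$ We get a cut $C$ such that every cut $X\supsetneq C$ is isomorphic to a strictly larger cut. Let $\mathcal{S}$ be the class of stable cuts $D\supsetneq C.$ It is cofinal by Step 2.

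\emph{Step 3: There is no strictly increasing $\omega$-sequence in $\mathcal{S}.$} Suppose $X$ is the union of such a sequence. Take $F\supsetneq X$ and an isomorphism $\rho:F\rightarrow X.$ By \cref{fix}, $\rho$ fixes every term of the sequence pointwise, so it fixes $X$ pointwise. But $\rho$ also maps $F\setminus X$ into $X,$ so it is not injective.

\emph{Step 4: The contradiction.} For $D\in\mathcal{S}$ and a cut $F\supseteq D,$ consider the set
$$\mathcal{S}[D,F]=\{X\in\mathcal{S}:D\subseteq X\subseteq F\}.$$
By Step 3 and Choice, it is well-ordered by \emph{reverse} inclusion. Let $o(D,F)<(2^\kappa)^+$ be its order type. For fixed $D,$ this is a nondecreasing function of $F.$ By Step 1 it takes some value cofinally often, so it has an eventual value $o(D).$

Choose $D\in\mathcal{S}$ with $o(D)$ least, and then $D'\in\mathcal{S}$ with $D'\supsetneq D.$ For every $F\supseteq D',$ the well-order $\mathcal{S}[D',F]$ is a proper initial segment of $\mathcal{S}[D,F].$ Taking $F$ large gives $o(D')<o(D),$ contrary to the choice of $D.$
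\end{proof}

\begin{proof}[Proof of \cref{inject}]
By \cref{cofinal} and Choice, there is a class function $h$ from an ordinal $\delta$ into the cuts with $\bigcup_{\xi<\delta}h(\xi)=A.$ Choose one code from each value of $\theta_\emptyset.$ By \cref{rigid}(1), each cut $F$ has exactly one injection $i_F:F\rightarrow\kappa$ which gives the code chosen from $\theta_\emptyset(F).$ Send $a\in A$ to $(\xi,i_{h(\xi)}(a)),$ where $\xi$ is least with $a\in h(\xi).$ This injects $A$ into $\delta\times\kappa.$ The range and the order induced on it are sets by Comprehension, so the range has size at most $\kappa^+$ by the case of sets.
\end{proof}

If $j$ is allowed in Replacement, then a class which injects into a set is a set. This proves \cref{order}.

\begin{mypro}\label{proves}
$\ZFCo+\GC_2\vdash\varphi.$
\end{mypro}

\begin{proof}
Suppose the dense ordinals are pairwise comparable and have size at most $\kappa,$ and let $A$ be their union. Finitely many elements of $A$ lie in a common dense ordinal, so $\in$ linearly orders $A.$ The predecessors of $a\in A$ form the set $a,$ which is a subset of a dense ordinal and so has size at most $\kappa.$ By \cref{order}, $A$ is a set, and the dense ordinals form a subset of $\mathcal{P}(A).$
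\end{proof}

\cref{main} now follows from Propositions \ref{basic}, \ref{model} and \ref{proves}, with $\mathcal{M}$ constructed inside $W.$

\section{Keeping $j$ out of Replacement}

If $j$ may occur only in Comprehension, then \cref{inject} no longer makes $A$ a set. It still limits the number of subclasses of $A.$ We will build a model in which $A$ has too many. This counting argument, and the coding by self-membered sets, come from \cite{glazer}, which draws on choiceless models of the kind in \cite{karagila}. In place of a symmetric extension we use a Fra\"iss\'e-style limit.

\begin{mydef}
Let $A$ be the union of the dense ordinals. Say that $b$ has \emph{color} $\alpha$ if $\alpha$ is an ordinal and $b=\{b,\alpha\}.$ For such $b,$ let
$$Y_b=\{a\in A:\exists t\ (t=\{t,b,a\})\}.$$
Let $\psi$ be the conjunction of the following:
\begin{enumerate}
\item The dense ordinals are countable and pairwise comparable under inclusion,
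\item $Y_b\neq Y_{b'}$ whenever $b$ and $b'$ are distinct colored sets,
\item Every ordinal below $(2^{\aleph_1})^+$ is the color of some set.
\end{enumerate}
\end{mydef}

Fix a countable $W\models\mathrm{ZFC}.$ We work in $W$ until we take the limit. Let $\lambda=(2^{\aleph_1})^+.$

\begin{mydef}
A \emph{chart} is a tuple $G=(D,<,B,c,R),$ where $(D,<)$ is a nonempty countable dense linear order without endpoints, $B$ is a finite set, $c:B\rightarrow\lambda,$ and $R\subseteq B\times D.$ We call the elements of $D$ \emph{points} and those of $B$ \emph{labels}. The \emph{pattern} of a point $a$ over $B_0\subseteq B$ is $\{b\in B_0:(b,a)\in R\}.$
\end{mydef}

We regard $G$ as a digraph on the disjoint union of $\lambda,$ $D,$ $B,$ and a set of \emph{tags} $t_{b,a}$ for $(b,a)\in R,$ with
\begin{align*}
\ext(\alpha)&=\{\beta:\beta<\alpha\}, & \ext(a)&=\{a'\in D:a'<a\},\\
\ext(b)&=\{b,c(b)\}, & \ext(t_{b,a})&=\{t_{b,a},b,a\}.
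\end{align*}
This digraph is extensional. The self-membered vertices of $\VV(G)$ are exactly the labels and the tags.

\begin{mydef}
An \emph{arrow} $e:G\rightarrow H$ between charts consists of an order embedding of $D_G$ onto an initial segment of $D_H$ and an injection $B_G\rightarrow B_H,$ such that:
\begin{enumerate}
\item $e$ preserves $c,$ $R,$ and the complement of $R,$
\item There is no least \emph{new} point, i.e.\ no least element of $D_H\setminus e[D_G],$
\item Every pattern over $e[B_G]$ occurs between any two new points.
\end{enumerate}
\end{mydef}

Conditions 2 and 3 hold trivially if there are no new points. Arrows are closed under composition. An arrow induces an end embedding of digraphs which fixes $\lambda$ pointwise, and hence an end embedding $\VV(G)\rightarrow\VV(H).$

\begin{mypro}\label{amalg}\phantom{x}
\begin{enumerate}
\item Every chart $G$ has an arrow $G\rightarrow G^+$ which adds points but no labels. Any two such arrows are isomorphic over $G.$
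\item For any arrows $e_0:G\rightarrow H_0$ and $e_1:G\rightarrow H_1,$ there are a chart $H^*$ and arrows $f_i:H_i\rightarrow H^*$ with $f_0e_0=f_1e_1.$
\end{enumerate}
\end{mypro}

\begin{proof}
(1) Place a copy of $\mathbb{Q}$ above $D_G$ and partition it into dense sets, one for each pattern. Uniqueness follows by a back-and-forth argument on the new points which matches patterns.

(2) Replacing $H_i$ by $H_i^+,$ we may assume that both arrows add points. Deleting the new labels from $H_i$ then leaves a copy of $G^+.$ Form $H^*$ by gluing $H_0$ and $H_1$ along these copies, keeping their new labels distinct. The inclusions into $H^*$ add no points, so they are arrows.
\end{proof}

\begin{mydef}
For a formula $\chi$ built with $\neg,\wedge,\exists$ and a tuple $\bar x$ from $\VV(G),$ define $G\Vdash\chi(\bar x)$ by recursion on $\chi.$ Atomic formulas are evaluated in $\VV(G),$ and $\neg$ and $\wedge$ are evaluated classically. Put $G\Vdash\exists y\,\chi(\bar x,y)$ if there are an arrow $e:G\rightarrow H$ and $y\in\VV(H)$ such that $H\Vdash\chi(e\bar x,y).$
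\end{mydef}

For each fixed $\chi,$ this relation is definable in $W.$

\begin{mypro}\label{invariant}
If $e:G\rightarrow H$ is an arrow, then $G\Vdash\chi(\bar x)$ if and only if $H\Vdash\chi(e\bar x).$
\end{mypro}

\begin{proof}
We use induction on $\chi.$ Only the case of $\exists$ needs attention. A witness for $H$ gives one for $G$ by composing arrows. Given a witness $y\in\VV(H')$ for $G,$ amalgamate $H$ and $H'$ over $G.$ By the induction hypothesis, the image of $y$ is a witness for $H.$
\end{proof}

Now step outside $W.$ Since $W$ is countable, repeated amalgamation produces a chain of arrows $G_0\rightarrow G_1\rightarrow\cdots$ which \emph{absorbs} every arrow $e:G_n\rightarrow H$ of $W.$ This means that for some $m\ge n$ there is an arrow $f:H\rightarrow G_m$ such that $fe$ is the arrow $G_n\rightarrow G_m$ of the chain.

\begin{mynot}
Let $\mathcal{N}$ be the direct limit of the structures $\VV(G_n)^W.$ We identify each of them with its image in $\mathcal{N}.$
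\end{mynot}

\begin{mypro}\label{second}\phantom{x}
\begin{enumerate}
\item For $\bar x$ in $\VV(G_n),$ we have $\mathcal{N}\models\chi(\bar x)$ if and only if $G_n\Vdash\chi(\bar x),$
\item $\mathcal{N}\models\ZFCo,$
\item $\mathcal{N}\models\psi.$
\end{enumerate}
\end{mypro}

\begin{proof}
(1) We again use induction and consider $\exists.$ A witness in $\mathcal{N}$ lies in some $\VV(G_m)$ with $m\ge n,$ and so is a witness for $G_n.$ Conversely, given a witness $y\in\VV(H)$ along $e:G_n\rightarrow H,$ absorb $e$ by $f.$ Then $f(y)$ is a witness in $\mathcal{N},$ by \cref{invariant} and the induction hypothesis.

(2) Given \cref{basic}, we check the two schemas. Let $G=G_n$ be such that $\VV(G)$ contains $x$ and the parameters of $\chi.$

Comprehension: The set $\{u\in\ext(x):G\Vdash\chi(u)\}$ belongs to $W,$ so it is the extension of a vertex of $\VV(G).$ By (1), this vertex is as required.

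Replacement: Suppose $\mathcal{N}\models\forall u\in x\,\exists!y\,\chi(u,y).$ Fix $u\in x.$ Its witness $y$ lies in $\VV(H)$ for some $H=G_m,$ and by absorption we may assume that $G\rightarrow H$ adds points. Let $G'$ be $H$ with its new labels deleted. We claim that $y\in\VV(G').$

Work in $W.$ Glue two copies of $H$ along $G',$ obtaining arrows $f_0,f_1:H\rightarrow H^*.$ By (1) and \cref{invariant}, $H^*$ forces $\chi(u,f_0y),$ $\chi(u,f_1y),$ and the uniqueness of the witness for $u.$ Hence $f_0y=f_1y.$ Suppose $y\notin\VV(G').$ By \cref{extend}, each vertex outside $\VV(G')$ has a member outside $\VV(G').$ So a finite descending membership chain leads from $y$ to a node $w$ of $H$ which is not in $G'.$ This node is a label or a tag, so $w\in w.$ A finite membership chain also leads from $f_1y=f_0y$ to $f_0w,$ so $f_0w=f_1w'$ for some $w'\in\VV(H).$ Then $w'\in w',$ so $w'$ is a node of $H.$ This is impossible, as the two copies of $H$ share only $G'.$ The claim follows.

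Thus $G'\Vdash\chi(u,y).$ Since $G'$ is isomorphic to $G^+$ over $G,$ there is $y'\in\VV(G^+)$ with $G^+\Vdash\chi(u,y').$ By Collection in $W,$ some $z\in\VV(G^+)$ has such a $y'$ as a member for every $u\in x.$ Absorb $G\rightarrow G^+$ by $f.$ Then in $\mathcal{N},$ the set $f(z)$ contains all the witnesses.

(3) By \cref{dense}, the dense ordinals of $\mathcal{N}$ are initial segments of the orders $D_{G_n},$ and $A$ is the union of these orders. This gives the first clause of $\psi.$ Inspecting the self-membered vertices, we see that the colored sets are the labels, that $b$ has color $c(b),$ and that a point $a$ of $G_n$ is in $Y_b,$ for a label $b$ of $G_n,$ exactly when $(b,a)\in R_{G_n}.$ Any two distinct labels belong to some $G_n,$ and absorbing $G_n\rightarrow G_n^+$ supplies a point related to just one of them. This gives the second clause. For each $\alpha<\lambda,$ the chain absorbs an arrow which adds a label of color $\alpha.$ The well-founded part of $\mathcal{N}$ is a copy of $W,$ so $\lambda$ is $(2^{\aleph_1})^+$ in $\mathcal{N}.$ This gives the third clause.
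\end{proof}

\begin{mypro}\label{refute}
$\ZFCo+\GCc_2\vdash\neg\psi.$
\end{mypro}

\begin{proof}
Assume $\psi.$ As in \cref{proves}, $A$ is linearly ordered by $\in,$ and each element has countably many predecessors. \cref{inject} gives a class injection $i:A\rightarrow\omega_1.$ By Comprehension, each $i[Y_b]$ is a set, and so is
$$\{(Z,\alpha)\in\mathcal{P}(\omega_1)\times(2^{\aleph_1})^+:\text{some } b \text{ of color }\alpha\text{ has } i[Y_b]=Z\}.$$
By the last two clauses of $\psi,$ this is a partial function from $\mathcal{P}(\omega_1)$ onto $(2^{\aleph_1})^+,$ which is impossible.
\end{proof}

So $\neg\psi$ witnesses the first assertion of \cref{comp}. For the second, let $\tau$ be the conjunction of the finitely many instances of Replacement used to prove \cref{refute}. None of them mentions $j.$ Then $\tau\rightarrow\neg\psi$ is provable in the theory $\mathrm{ZC}+\GC$ of \cite{glazer} and is false in $\mathcal{N}.$

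\section{Adding in Collection}

Finally, we show that Collection must fail in any model like $\mathcal{N}.$

\begin{mypro}\label{setmodel}
For each sentence $\sigma,$ the theory $\ZFCo+\mathrm{Collection}+\sigma$ proves that $\sigma$ has a set model $(N,E)$ in which every subset of an extension is an extension.
\end{mypro}

\begin{proof}
Let $\Phi$ be the finite set of subformulas of $\sigma,$ written with $\neg,\wedge,\exists.$ Let $g$ be a bijection from an ordinal $\alpha$ onto a nonempty transitive set $t.$ The \emph{diagram} of $g$ is $(\alpha,E,T),$ where $E$ is the pullback of $\in$ under $g,$ and $T$ is the set of pairs $(\chi,\bar\xi)$ such that $\chi\in\Phi$ and $\chi(g\bar\xi)$ holds in $V.$ Diagrams are well-founded sets.

Say that $d'$ \emph{covers} $d$ if they are the diagrams of some $g':\alpha'\rightarrow t'$ and its restriction $g:\alpha\rightarrow t,$ where $t'$ includes $\mathcal{P}(t)$ and contains a witness for each true existential formula of $\Phi$ with parameters in $t.$ By Collection and Choice, every diagram has a cover. Recursively let $\beta_{n+1}>\beta_n$ be least such that every diagram of rank below $\beta_n$ has a cover of rank below $\beta_{n+1},$ starting from a $\beta_0$ above the rank of some diagram. By Choice there is then a sequence of diagrams $d_n=(\alpha_n,E_n,T_n),$ each covering the one before.

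Each $d_{n+1}$ end extends $d_n,$ and $T_{n+1}$ agrees with $T_n$ on tuples from $\alpha_n.$ Let $(N,E,T)$ be the union. Then $T$ satisfies Tarski's clauses over $(N,E)$ for the formulas in $\Phi,$ the existential witnesses being supplied by the covers. Hence $(N,E)\models\sigma.$ Every extension is included in some $\alpha_n,$ and every subset of $\alpha_n$ is an extension in $d_{n+1},$ hence in $(N,E).$
\end{proof}

Suppose a sentence is consistent with $\ZFCo+\mathrm{Collection},$ and let $\sigma$ be its conjunction with finitely many axioms of this theory. Working in a model of the theory and the sentence, take $(N,E)$ as in \cref{setmodel}. Let $j$ choose a member of each element of $N$ that has one. Every subset of an extension is an extension, so $(N,E,j)$ satisfies Comprehension for all formulas involving $j,$ as well as $\sigma.$ By compactness, the sentence is consistent with $\ZFCo+\mathrm{Collection}+\GCc.$ This proves \cref{coll}.

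\end{document}
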